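\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\Aff}{A^{+}(\R)}
\newcommand{\SLt}{\widetilde{SL}}
\newcommand{\SEt}{\widetilde{SE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\begin{center}
{\LARGE\bf Smooth quasiconformal classification of\\[2mm]
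sub-Riemannian 3D Lie groups}
\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the left-invariant sub-Riemannian structures on connected three
dimensional Lie groups up to quasiconformal diffeomorphisms, and up to
bi-Lipschitz diffeomorphisms. Each of the two relations determines the group
and its distribution, apart from the coincidences produced by the known isometry
between $\Aff\times\R$ and the universal covering of $SL(2)$. In particular, there
is a continuum of groups which are contactomorphic and quasi-isometric, but
no two of which are related by a quasiconformal diffeomorphism. They are
separated by the Thurston--Bennequin invariants of large Legendrian knots. The
result extends to quasiconformal maps which have a small singular set or are limits of
contact embeddings. We do not prove it for arbitrary quasiconformal
homeomorphisms.
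\end{abstract}

{\bf MSC classes}: 53C17 $\cdot$ 30L10 $\cdot$ 57K33 $\cdot$ 20F65

\medskip
{\bf Keywords}: sub-Riemannian Lie groups, quasiconformal maps,
quasi-isometries, Legendrian knots.

\section{Introduction}

A \emph{contact group} is, in this paper, a pair $(G,\Delta)$ formed by a
connected three dimensional Lie group and a left-invariant plane field which is
not integrable. Two contact groups are \emph{isomorphic} if some Lie group
isomorphism matches their plane fields. A left-invariant inner product on
$\Delta$ defines the Carnot--Carath\'eodory distance $d$, the infimum of
the lengths of the curves tangent to $\Delta$ with given endpoints. Any two
inner products give bi-Lipschitz equivalent distances.

A homeomorphism $f$ between two such spaces is \emph{quasiconformal} if
\begin{equation}\label{eq:qc}
\sup_{q}\ \limsup_{r\to0}\
\frac{\sup\{d(f(q),f(q'))\ |\ d(q,q')\le r\}}
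     {\inf\{d(f(q),f(q'))\ |\ d(q,q')\ge r\}}<\infty ,
\end{equation}
and it is a \emph{quasi-isometry} if, for some $C\geq1$ and all $q,q'$,
$$C^{-1}d(q,q')-C\le d(f(q),f(q'))\le C\,d(q,q')+C.$$
By the Darboux theorem all contact groups are locally bi-Lipschitz
equivalent. The problem of classifying them up to quasiconformal, or bi-Lipschitz, maps
is therefore a global one. Here we solve it for diffeomorphisms and, more
generally, for the following maps.

\begin{definition}\label{d:tame}
A homeomorphism $f:M\to M'$ between contact 3-manifolds is \emph{tame} if
at least one of the following conditions holds.
\begin{itemize}
\item[(T1)] There is a closed set $S\subset M$, such that $S$ and $f(S)$ are null for
the 3-dimensional Carnot--Carath\'eodory Hausdorff measure, and $f$ is a $C^1$
contact diffeomorphism from $M\setminus S$ onto $M'\setminus f(S)$.
\item[(T2)] On every compact set $K\subset M$ the map $f$ is a uniform limit
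of smooth contact embeddings of neighbourhoods of $K$.
\end{itemize}
\end{definition}

Every quasiconformal $C^1$ diffeomorphism is tame (Remark \ref{r:c1}). In (T2)
no bound is required on the dilatations of the approximating maps.

The contact groups are the following, up to isomorphism (see
\cite{AB,FL} and Section \ref{sec:def}):
\begin{itemize}
\item[] $SU(2)$ and $SO(3)$;
\item[] the Heisenberg group $\Heis$ and its central quotient $\Heis/\Z$;
\item[] the $k$-fold coverings $SE^k$, $k\ge1$, and the universal covering
$\SEt$ of the group of orientation preserving motions of the Euclidean plane;
\item[] the products $\Aff\times\R$ and $\Aff\times S^1$, where $\Aff$ is the
group of increasing affine maps of the line;
\item[] the groups $J$, $D_\lambda$ ($-1\le\lambda<1$, $\lambda\ne0$) and
$C_\lambda$ ($\lambda>0$), which are the semidirect products $\R^2\rtimes\R$ generated
respectively by the matrices
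$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad
\begin{pmatrix}\lambda&-1\\1&\lambda\end{pmatrix};$$
\item[] the $k$-fold coverings $PSL^k_e$, $PSL^k_h$, $k\geq 1$, and the universal
coverings $\SLt_e$, $\SLt_h$ of $PSL(2,\R)$. The subscript tells whether the
Killing form is definite (\emph{elliptic} case) or indefinite
(\emph{hyperbolic} case) on $\Delta$.
\end{itemize}

\emph{Remark.} Several of these groups have already been separated, by
analytic methods which apply to all quasiconformal maps. F\"assler, Koskela and
Le Donne \cite{FKL} distinguished $\Heis$ from $\SEt$, and Balogh, Bubani and
Platis \cite{BBP} distinguished $\Aff\times\R$ from both. The closest earlier result is
due to F\"assler, Le Donne, Nicolussi Golo, Ottazzi and Pansu \cite{FLNOP}. It implies that
a quasiconformal map between contact groups is a quasi-isometry,
unless both groups are $\Heis$. Combined with the quasi-isometric classification
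in \cite{FL}, applied to the groups and to their universal coverings, it leaves the
problem open inside the four families
\begin{equation}\label{eq:families}
\{\SLt_e,\SLt_h\},\qquad \{C_\lambda\}_{\lambda>0},\qquad
\{SE^k\}_{k\ge1},\qquad \{PSL^k_e,PSL^k_h\}_{k\ge1}.
\end{equation}
We have omitted $\Aff\times\R$ and $\Aff\times S^1$, since they are isometric, for
suitable inner products, to $\SLt_e$ and $PSL^2_e$. These isometries were
computed by Agrachev and Barilari \cite{AB}; the local statement
goes back to Falbel and Gorodski \cite{FG}. Obstructions to
quasiconformal equivalence of another kind, coming from conformal cohomology in higher
degree, are studied by Pansu and Tripaldi \cite{PT}.
\medskip

Our main result is the following.

\begin{theorem}\label{t:class}
For two contact groups $G$ and $G'$ the following are equivalent:
\begin{itemize}
\item[$(i)$] there is a smooth bi-Lipschitz diffeomorphism from $G$ to $G'$;
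\item[$(ii)$] there is a quasiconformal $C^1$ diffeomorphism from $G$ to $G'$;
\item[$(iii)$] there is a tame quasiconformal homeomorphism from $G$ to $G'$;
\item[$(iv)$] $G$ and $G'$ are isomorphic contact groups, or both belong to
$\{\Aff\times\R,\ \SLt_e\}$, or both belong to
$\{\Aff\times S^1\}\cup\{PSL^k_e\}_{k\ge1}$.
\end{itemize}
\end{theorem}

Two groups in the same family \eqref{eq:families} are globally
contactomorphic (Section \ref{sec:def}), and they are bi-Lipschitz equivalent
for their left-invariant Riemannian metrics \cite{FL}. Hence neither the contact
structure nor the large scale geometry can separate them. What we have to
show is that one map cannot preserve both.

\begin{theorem}\label{t:qi}
There is no tame quasi-isometry
\begin{itemize}
\item[$(a)$] between $\SLt_e$ and $\SLt_h$;
\item[$(b)$] between $C_\lambda$ and $C_\mu$, if $\lambda\neq\mu$;
\item[$(c)$] between $SE^k$ and $SE^j$, or between $PSL^k_h$ and $PSL^j_h$, if
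$k\ne j$.
\end{itemize}
\end{theorem}

Each $C_\lambda$ acts simply transitively by isometries on the hyperbolic space
$\Hy^3$. Thus $(b)$ gives a continuum of homogeneous contact structures on $\Hy^3$,
all isomorphic to the standard one of $\R^3$, no two of which are related by a
bi-Lipschitz diffeomorphism of $\Hy^3$.

Quasi-isometric simply connected 3D Lie groups can always be made isometric as
Riemannian manifolds \cite{FL}. We obtain a sub-Riemannian counterpart.

\begin{corollary}\label{c:isom}
Two simply connected contact groups are related by a tame quasi-isometry if
and only if they are isometric for some choice of left-invariant inner
products on their distributions.
\end{corollary}

The proof of Theorem \ref{t:qi} rests on one estimate. In the space $\R^3$ with
the contact form $\cos z\,dx+\sin z\,dy$, a Legendrian knot which goes simply
around an infinite vertical strip of height $\ell$ has Thurston--Bennequin invariant at
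most $2-\ell/\pi$. The position of the knot is controlled by large scale
geometry, while its invariant is preserved by contact maps. We deduce the
estimate from Giroux's semi-local Bennequin inequality \cite{Gi}. The idea of
separating contact structures by the twisting of Legendrian curves comes from
the classification on the 3-torus and on closed circle bundles
\cite{Ka,Gi,Ho}. In case $(b)$ we also differentiate the boundary map, as in
Mostow's rigidity theorem \cite{Mo}.

Tameness is used to transport the Thurston--Bennequin invariant (Lemma
\ref{l:transport}), and we do not know how to dispense with it. This paper does not decide
whether the groups in Theorem \ref{t:qi} can be related by quasiconformal
homeomorphisms which are not tame.

\section{Basic definitions}\label{sec:def}

Contact 3-manifolds are oriented by $\alpha\wedge d\alpha$, where $\alpha$ is
a contact form. Knots, isotopies and contactomorphisms are smooth unless we say
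otherwise. Contactomorphisms are locally bi-Lipschitz, so
Definition \ref{d:tame} does not depend on the sub-Riemannian metrics.

\begin{remark}\label{r:c1}
A quasiconformal map is contact on any open set where it is a $C^1$
diffeomorphism. Indeed, suppose $df(\Delta)\ne\Delta'$ at $q$. Near $q$ the
intersection $\Delta\cap df^{-1}(\Delta')$ is a continuous line field, and an
integral curve through $q$ shows that the denominator in \eqref{eq:qc} is $O(r)$.
By the ball-box theorem, a horizontal curve transverse to this line field
shows that the numerator is at least $c\sqrt r$, with $c>0$.
\end{remark}

\begin{remark}\label{r:tame}
Tame maps stay tame when composed with contactomorphisms, inverted, or lifted
to universal coverings. This is clear for (T1). For (T2), let $h$ be an embedding
which is close to $f$ on a compact neighbourhood $K$ of $f^{-1}(K')$, with $K'$ compact.
Then $h(\inter K)\supset K'$ by degree theory, and $h^{-1}$ is close to $f^{-1}$ on $K'$.
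Moreover $h$ has a lift close to a given lift of $f$. This lift is injective on a given
compact set: two points with the same image lie in the same fibre, and the lift of $f$ keeps
distinct points of a fibre apart.
\end{remark}

Let us explain the list in the Introduction. The connected 3D Lie groups are
listed in \cite{FL}. As observed in \cite{AB}, the contact planes of a
3D Lie algebra form at most one orbit of its automorphism group, except
for the two orbits in $\mathfrak{sl}(2)$. (In a simple algebra they are the Killing
orthogonals of the non-null lines. In $\R^2\rtimes_A\R T$ they are the planes
$\mathrm{span}\{T+w,v\}$, where $w\in\R^2$ and $v$ is a cyclic vector of $A$.) If the
centre of the simply connected group is cyclic, its subgroups are preserved by
all automorphisms. In the remaining cases, $\Heis$ and $\Aff\times\R$, the
centre is a line, and it can be rescaled arbitrarily by automorphisms which
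preserve $\Delta$.

We will use the following known results.

\begin{theorem}[{\cite[Theorem 1.2]{FL}}]\label{t:FL}
If two simply connected contact groups are quasi-isometric and not
isomorphic, then both belong to $\{\Aff\times\R,\SLt_e,\SLt_h\}$ or both belong to
$\{C_\lambda\}_{\lambda>0}$.
\end{theorem}

\begin{theorem}[{\cite[Theorems B, C, F]{FLNOP}}]\label{t:FLNOP}
Let $f$ be a quasiconformal map between noncompact Lie groups with
left-invariant geodesic distances. Then the two groups have the same degree of
volume growth, possibly infinite. If this degree differs from the Hausdorff
dimension, or if the fundamental groups are infinite, then $f$ is a quasi-isometry.
\end{theorem}

Now we introduce coordinates on the groups of Theorem \ref{t:qi}.

\begin{definition}
The \emph{helical space} $X$ is $\R^3$ with the contact form
$$\alpha=\cos z\,dx+\sin z\,dy.$$
\end{definition}

If $w=x\cos z+y\sin z$ and $p=-x\sin z+y\cos z$, then $\alpha=dw-p\,dz$. Hence
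$X$ is contactomorphic to $\Heis$, and its quotient by $z\mapsto z+2\pi k$ is the
space of 1-jets of functions on a circle. We can also regard $X$ as the universal covering of
the space of cooriented contact elements of the plane. Therefore every
orientation preserving diffeomorphism of the $(x,y)$-plane lifts to a
contactomorphism of $X$ which commutes with $z\mapsto z+2\pi$.

\paragraph{The groups $C_\lambda$ and $SE^k$.} Set $\zeta=x+iy$. The product
$$(\zeta,z)(\zeta',z')=(\zeta+e^{(\lambda+i)z}\zeta',\,z+z')$$
makes the form $\re(e^{-(\lambda+i)z}d\zeta)=e^{-\lambda z}\alpha$ left-invariant.
For $\lambda=0$ this identifies $\SEt$ with $X$, and $SE^k$ with its quotient by
$z\mapsto z+2\pi k$. For $\lambda>0$ it identifies $C_\lambda$ with $X$. In terms of
\begin{equation}\label{eq:height}
u=e^{\lambda z},
\end{equation}
the metric $(|d\zeta|^2+du^2)/u^2$ of the upper half-space $\Hy^3$ is
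left-invariant on $C_\lambda$.

\paragraph{The coverings of $PSL(2,\R)$.} Write the metric of the hyperbolic plane
$\Hy^2$ as $\cosh^2y\,dx^2+dy^2$. The function $x$ is 1-Lipschitz, and $|y|$ is the
distance from the geodesic $\{y=0\}$. We identify $PSL(2,\R)$ with the unit tangent
bundle, and denote by $\theta$ the angle of a unit vector with $\partial_x$. The
connection form and the tautological forms
\begin{align*}
\nu_0&=d\theta-\sinh y\,dx,\\
\nu_1&=\cos\theta\cosh y\,dx+\sin\theta\,dy,\\
\nu_2&=-\sin\theta\cosh y\,dx+\cos\theta\,dy
\end{align*}
are left-invariant. The elliptic structure is $\ker\nu_0$ and the hyperbolic
one is $\ker\nu_1$. The form $\sinh y\,dx$ has norm less than 1 on $\Hy^2$, so on the
universal covering the metric $\nu_0^2+\nu_1^2+\nu_2^2$ is bi-Lipschitz equivalent to the
product metric of $\Hy^2\times\R$.

Taking $\sinh y$ as a coordinate we see that $\SLt_e$ is contactomorphic to $\Heis$,
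hence to $X$. In the same way $PSL_e^k$ is contactomorphic to $\Heis/\Z$,
which is well known to be contactomorphic to the space of 1-jets on a circle. Define $z$ as the continuous argument of
$\cos\theta\cosh y+i\sin\theta$ which equals $\theta$ at $y=0$. The coordinates
$(x,y,z)$ identify $\SLt_h$ with $X$, and $PSL^k_h$ with its quotient by
$z\mapsto z+2\pi k$.

\medskip
Finally, the identity of a connected Lie group is a quasi-isometry between any two
left-invariant geodesic distances. In Theorem \ref{t:qi} we may therefore use
Riemannian distances.

\section{The Thurston--Bennequin invariant}

A knot is \emph{Legendrian} if it is tangent to the contact distribution. In a
contact manifold diffeomorphic to $\R^3$, the \emph{Thurston--Bennequin invariant}
$\tb(L)$ of such a knot is its linking number with a copy pushed off
transversally to the distribution. Equivalently, it is the number of turns of the
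contact planes along $L$ with respect to the Seifert framing. Every Legendrian
unknot in $X$ has $\tb\le-1$ \cite{Be}. We refer to \cite{Ge} for these notions.

\begin{lemma}\label{l:transport}
Let $M$ be contactomorphic to $X$ and let $f:M\to X$ be tame. Let $L\subset M$ be a
Legendrian knot and $K\supset L$ a compact set. Then $f$ is the uniform limit
on $K$ of smooth embeddings $h$, defined near $K$, such that $h(L)$ is Legendrian and
$\tb(h(L))=\tb(L)$.
\end{lemma}

\begin{proof}
We may assume that $K$ is a ball. In case (T2) we take for $h$ the approximating contact
embeddings.

Assume (T1), and identify $M$ with $\Heis$. We claim that $gL\cap S=\emptyset$ for
almost every $g\in \Heis$. If $gL$ meets the ball $B(q,r)$, then
$g^{-1}\in L\,B(e,r)\,q^{-1}$. The set $L\,B(e,r)$ is the $r$-neighbourhood of a curve of
finite length, and balls of radius $r$ have measure $cr^4$. So its measure is at most
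$Cr^3$ when $r\le1$. Since Haar measure is invariant under inversion and right translations,
the same bound holds for $\{g\ |\ gL\cap B(q,r)\ne\emptyset\}$. Covering $S$
by balls with $\sum r_i^3$ arbitrarily small proves the claim. After composing $f$ with a
small left translation, we may thus assume that $f$ is a $C^1$ contact
diffeomorphism near $L$.

Near $L$ we have $f^*\alpha=\rho\,\alpha_M$, where $\alpha_M$ is a smooth contact form and $\rho$ is continuous.
In the sense of distributions
$\alpha_M\wedge f^*d\alpha=\alpha_M\wedge d(\rho\,\alpha_M)=\rho\,\alpha_M\wedge d\alpha_M$, so
$f^*(\alpha\wedge d\alpha)=\rho^2\alpha_M\wedge d\alpha_M$. Hence the homeomorphism $f$
preserves the orientation, and with it all linking numbers. It follows that $f(L)$ is a
Legendrian knot of class $C^1$ with $\tb(f(L))=\tb(L)$.

This knot is a $C^1$ limit of smooth Legendrian knots $L'$. To see it, use the
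coordinates $(w,p,z)$, approximate the immersed curve $(z,p)$ by smooth closed
curves with $\oint p\,dz=0$, and recover $w$ by integration. For $L'$ close enough we
have $\tb(L')=\tb(L)$. Smoothing $f$ near $L$ and composing with a small isotopy, we get a
homeomorphism close to $f$ which is a smooth diffeomorphism near $L$ and maps $L$
to $L'$. To conclude we use the approximation theorem of Moise and Munkres
\cite{Moi,Mu} (see also \cite{Ha}): a homeomorphism between smooth 3-manifolds which is a
diffeomorphism near a compact set is a locally uniform limit of
diffeomorphisms which agree with it near that set.
\end{proof}

Let $F$ be a closed oriented surface of positive genus. A form $\beta+v\,dy$ on
$F\times\R$, where $\beta$ is a 1-form and $v$ is a function on $F$, is contact if
\begin{equation}\label{eq:contact}
v\,d\beta+\beta\wedge dv>0 .
\end{equation}
In this case $\Gamma=\{v=0\}$ is a union of disjoint circles, called the \emph{dividing
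set}. For a simple closed curve $\gamma\subset F$, let $i(\Gamma,\gamma)$ be the least number of
points in which $\Gamma$ meets a curve isotopic to $\gamma$.

\begin{theorem}[{\cite[Th\'eor\`eme 4.5(a), Proposition 4.10]{Gi}}]\label{t:giroux}
Suppose that no component of $\Gamma$ bounds a disc in $F$. Then $\ker(\beta+v\,dy)$ is tight.
Moreover, if an isotopy of $F\times\R$ carries $\gamma\times\{0\}$ to a Legendrian knot, then the number
of turns of the contact planes along this knot, with respect to the image of $F\times\{0\}$,
is at most $-\frac12\, i(\Gamma,\gamma)$.
\end{theorem}

\section{Walls}

In this section we turn Theorem \ref{t:giroux} into an estimate which can be
applied to a map known only up to bounded error.

\begin{definition}
A \emph{wall} of \emph{height} $\ell=b-a>0$ is a subset of $X$ of the form
$$W=\{x=0,\ a\le z\le b\}.$$
A \emph{girdle} of $W$ is a round circle in the plane $\{y=0\}$ which encloses the segment
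$W\cap\{y=0\}$.
\end{definition}

The complement of a wall is an open solid torus, and the girdles are cores of it.

\begin{lemma}\label{l:girdle}
Let $W$ be a wall of height $\ell$. If a Legendrian knot $L$ is isotopic in
$X\setminus W$ to a girdle, then $\tb(L)\le 2-\ell/\pi$.
\end{lemma}

\begin{proof}
For $\ell\le2\pi$ this follows from $\tb(L)\le-1$. Otherwise, shrinking $W$, we may assume
$a,b\in\frac\pi2+\pi\Z$ and $b-a=N\pi$, with $N\ge\max\{1,\ell/\pi-2\}$. We prove that
$\tb(L)\le -N$.

Realize the isotopy by an ambient one with compact support
$K\subset X\setminus W$. Choose $R\in\pi\Z$ so large that $|x|,|z|<R$ on $K\cup W$. The form
$\alpha$ descends to $T\times\R$, where $T=(\R/2R\Z)^2$ has coordinates $(x,z)$, and $y$ is the
coordinate on $\R$. The wall becomes $\sigma\times\R$, where $\sigma\subset T$ is a segment.

Cut two copies of $T$ along $\sigma$ and glue them crosswise. We obtain a surface
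$F$ of genus two and a double covering $P:F\to T$, branched over the ends of
$\sigma$. Set $\beta_0=P^*(\cos z\,dx)$ and $v=P^*\sin z$. Then
$$v\,d\beta_0+\beta_0\wedge dv=P^*(dx\wedge dz)$$
is positive except at the two ramification points, where $v=\pm1$. Take a
1-form $\eta$ such that $v\,d\eta+\eta\wedge dv>0$ at these points, supported so close to them
that $P(\operatorname{supp}\eta)\times\R$ misses $K$, $L$ and the girdle. For small $\eps>0$ the
form $\beta=\beta_0+\eps\eta$ satisfies \eqref{eq:contact} on all of $F$.

The dividing set is $\Gamma=P^{-1}\{z\in\pi\Z\}$. Each of its components covers an
essential circle of $T$, so it does not bound a disc. The circle $\gamma=P^{-1}(\sigma)$
cuts $F$ into two one-holed tori, and meets $\Gamma$ transversally in $2N$ points.
Each arc of $\Gamma\setminus\gamma$ is nonseparating in its one-holed torus. Therefore
$\gamma$ and $\Gamma$ form no bigon, and $i(\Gamma,\gamma)=2N$.

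Now lift the girdle, the knot $L$ and the isotopy to one of the two sheets over
$(T\setminus\sigma)\times\R$. The girdle becomes a curve of $F\times\{0\}$ isotopic to $\gamma$.
Its surface framing is the one given in $X$ by the plane $\{y=0\}$, that is, its
Seifert framing. The isotopy carries it to the Seifert framing of $L$. Theorem
\ref{t:giroux} gives $\tb(L)\le -N$.
\end{proof}

A quasi-isometry gives no direct control on isotopy classes of knots. We get
this control by placing the knot on a properly embedded plane.

\begin{proposition}\label{p:wall}
Let $M$ be contactomorphic to $X$, let $f:M\to X$ be tame, and let $W$ be a wall of height
$\ell$. Let $\Pi\subset M$ be a smooth properly embedded plane and $D\subset\Pi$ a smooth
closed disc. Assume that
\begin{itemize}
\item[$(A)$] $\Pi\cap f^{-1}(W)\subset\inter D$;
\item[$(B)$] $f(\partial D)$ is not contractible in $X\setminus W$.
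\end{itemize}
Then $\tb(L)\le2-\ell/\pi$ for every Legendrian knot $L$ which is isotopic to $\partial D$ in
$M\setminus f^{-1}(W)$.
\end{proposition}

\begin{proof}
Moving $\Pi$ by an isotopy with compact support in $M\setminus f^{-1}(W)$, we may assume
$L=\partial D$. Let $\Sigma\subset X$ be a Euclidean sphere with centre $(0,0,\frac{a+b}2)$
and radius larger than $\ell/2$, which encloses $f(L)$. It meets $W$ in two disjoint arcs. Thus
$\Sigma\setminus W$ is an open annulus, whose core $\Sigma\cap\{y=0\}$ is a girdle.

Since $f|_\Pi$ is proper, there is a compact annulus $Z\subset\Pi\setminus\inter D$, bounded by
$L$ and by a curve $L_1$ such that $f(L_1)$ lies outside $\Sigma$. By $(A)$, $f(Z)$ misses
$W$. Take $h$ as in Lemma \ref{l:transport}, so close to $f$ on $Z$ that $h(Z)$ misses $W$,
the sphere $\Sigma$ separates $h(L)$ from $h(L_1)$, and $h(L)$ is homotopic to $f(L)$ in $X\setminus W$.

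After a small change of the radius, $\Sigma$ is transverse to $h(Z)$. The intersection is a finite
union of circles which separates the two boundary curves of the annulus $h(Z)$. Hence one of these
circles, say $\gamma$, is isotopic to $h(L)$ within $h(Z)$. By $(B)$, $\gamma$ is not
contractible in $X\setminus W$. It is therefore an essential simple closed curve of the annulus
$\Sigma\setminus W$, and it is isotopic there to the girdle. So Lemma \ref{l:girdle} applies to $h(L)$,
and $\tb(h(L))=\tb(L)$.
\end{proof}

\begin{corollary}\label{c:rect}
Let $f:X\to X$ be tame and let $W$ be a wall of height $\ell$. Let $\Pi\subset X$ be a smooth properly
embedded plane containing the rectangle
$$D=\{|x|\le\eps,\ y=0,\ z_0\le z\le z_1\},\qquad z_0,z_1\in\tfrac\pi2+\pi\Z .$$
If $(A)$ and $(B)$ hold, then $\ell\le z_1-z_0+2\pi$.
\end{corollary}

\begin{proof}
Conditions $(A)$ and $(B)$ survive a slight rounding of the corners of $D$. It is
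enough to find, in any neighbourhood of $\partial D$, a Legendrian knot $L$ isotopic there to
the rounded boundary and such that $\tb(L)\ge-(z_1-z_0)/\pi$.

The vertical sides of $D$ are Legendrian. Fix a small $\delta>0$. Replace the upper side by a
smooth arc in $\{y=0,\ |z-z_1|\le\delta\}$ which continues the vertical sides
smoothly, and along which $x$ is strictly monotone. The integral $\int\cot z\,dx$ has opposite signs for
arcs which run mostly at level $z_1+\delta/2$ and mostly at level $z_1-\delta/2$. Interpolating, we
find an arc for which it vanishes. The equation $dy=-\cot z\,dx$ lifts this arc to a
Legendrian one, with $y=0$ at both ends and $|y|\le2\eps\tan\delta$. Doing the same for the
lower side we obtain $L$.

The projection of $L$ to $\{y=0\}$ is an embedding, so $\partial_y$ gives the
Seifert framing. Thus $\tb(L)$ is one half of a signed count of the zeros of
$\alpha(\partial_y)=\sin z$ on $L$. These zeros are simple, and there are $2(z_1-z_0)/\pi$ of them.
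\end{proof}

\begin{remark}\label{r:B}
For a rectangle, condition $(B)$ holds in the following situation: $f$ maps the
side $\{x=\pm\eps\}$ into $\{\pm x>0\}$, the image of the upper side meets $\{x=0\}$ only above $W$,
and the image of the lower side meets $\{x=0\}$ only below $W$. Indeed, the projection of
$f(\partial D)$ to the $(x,z)$-plane then winds once around the projection of $W$.
\end{remark}

\section{Proof of Theorem \ref{t:qi}}

In this section $f$ is a tame quasi-isometry. By Remark \ref{r:tame} so is $f^{-1}$, and we are
free to choose the direction of the map.

\subsection{The groups $\SLt_e$ and $\SLt_h$}

Let $f:\SLt_e\to\SLt_h$. We use the coordinates $(x,y,\theta)$ on the source and identify the
target with $X$. In both spaces $(x,y)$ is the projection to $\Hy^2$.

Every quasi-isometry of $\Hy^2\times\R$ covers, up to bounded error, a quasi-isometry of
$\Hy^2$ \cite{KKL}. By the Morse lemma, the latter maps the geodesic $\{y=0\}$ within finite
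Hausdorff distance of a geodesic. Composing $f$ with a left translation, we may assume that this
geodesic is again $\{y=0\}$. Then there is $C>0$ such that
\begin{equation}\label{eq:slab}
f(\{|y|\le1\})\subset\{|y|\le C\},\qquad\text{and}\qquad
|y(f(q))|\to\infty\quad\text{as}\quad|y(q)|\to\infty .
\end{equation}
Let $\Pi$ be the plane $\{y=0\}$ of the source, and let $W$ be a wall of height $4\pi$. By
\eqref{eq:slab} the set $E=f^{-1}(W)\cap\{|y|\le1\}$ is compact.

For $R>0$ consider the knot $L_R$ given by
$$x=R\cos s,\qquad \sinh y=-\sin s\cos s,\qquad \theta=\tfrac R3\sin^3s .$$
It is tangent to $\ker\nu_0$. Its projection to the $(x,\theta)$-plane is a front with two cusps
and no crossing, so $\tb(L_R)=-1$. Deform $\sin^3s$ linearly to $\sin s$, and then $y$ linearly to
$0$. This is an isotopy inside $\{|y|\le1\}$ from $L_R$ to the boundary of the disc
$$D=\{y=0,\ x^2+9\theta^2\le R^2\}.$$
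For large $R$ it avoids $E$, and $(A)$ holds.

Let us check $(B)$. By \eqref{eq:slab}, both components of $X\setminus f(\Pi)$ meet $\{|y|>C\}$. Hence the
half-spaces $\{y>C\}$ and $\{y<-C\}$ lie in different components. A line $\Lambda\subset W$ parallel to the
$y$-axis meets $f(\Pi)$ in a compact set and has its two ends on opposite sides. So its
intersection number with $f(\Pi)$ is odd. If $f(\partial D)$ were contractible in
$X\setminus W$, by $(A)$ we could change the proper map $f|_\Pi$ on $D$ so as to avoid
$\Lambda$. This is impossible, because a change on a compact set does not affect the intersection number.

Proposition \ref{p:wall} now gives $-1=\tb(L_R)\le-2$, a contradiction. This proves $(a)$.

\subsection{The groups $C_\lambda$}

Let $f:C_\lambda\to C_\mu$. It is enough to prove that $\lambda\le\mu$. We regard both groups as the upper
half-space $\Hy^3=\{(\zeta,u)\}$, where $u=e^{\lambda z}$ on the source and $u=e^{\mu z}$ on the
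target. The symbol $|\cdot|$ denotes the Euclidean norm.

We recall some standard facts (see \cite{DK}). The map $f$ extends to a homeomorphism of
$\Hy^3\cup\widehat\C$. Its restriction $\ph$ to the sphere $\widehat\C$ is quasiconformal, hence it has an
invertible differential almost everywhere. Let $p=\ph^{-1}(\infty)$; we do not assume $p=\infty$.
By the Morse lemma there is $C_1$, depending only on the constants of the quasi-isometry, such that
\begin{align}
|f(q)-(\ph(\zeta),0)|&\le C_1|\ph(\zeta)-\ph(\zeta')|
 &&\text{if $q$ is on the geodesic from $\zeta$ to $\zeta'$},\label{eq:M1}\\
|f(q)-(\ph(\zeta),0)|&\le C_1\,u(f(q))
 &&\text{if $q$ is on the geodesic from $\zeta$ to $p$},\label{eq:M2}
\end{align}
for all distinct $\zeta,\zeta'\in\widehat\C\setminus\{p\}$.

\paragraph{Step 1: normalization.} Choose a point of $\C\setminus\{p\}$ at which $\ph$ has an invertible
differential. Left translations act on $\C$ as similarities, with arbitrary translation part and
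arbitrary rotation angle. Using them in both groups, we may assume that the chosen point is $0$ and that
$$p\in\R\cup\{\infty\},\qquad \ph(0)=0,\qquad \partial_x\ph(0)=m>0 .$$
Fix $0<s_0<|p|$ such that
\begin{equation}\label{eq:diff}
|\ph(s)-ms|\le\frac{m|s|}{4C_1+2}\qquad\text{for real $s$ with } |s|\le s_0 .
\end{equation}
For real $s$, the point $(s,u)$ lies on the geodesic from $s+u$ to $s-u$. If $|s|+u\le s_0$, then \eqref{eq:M1} and
\eqref{eq:diff} give
\begin{align}
|f(s,u)-(ms,0)|&\le C_1|\ph(s+u)-\ph(s-u)|+|\ph(s+u)-ms|\notag\\
&\le(2C_1+1)mu+\tfrac m2(|s|+u)\ \le\ \tfrac m2|s|+C_2u,\label{eq:cone}
\end{align}
where $C_2=(2C_1+2)m$. If in addition $x(f(s,u))=0$, the left-hand side is at least $m|s|$, and
so $\frac m2|s|\le C_2u$. Using \eqref{eq:cone} again, we get
\begin{equation}\label{eq:low}
x(f(s,u))=0\quad\Longrightarrow\quad u(f(s,u))\le2C_2u .
\end{equation}

\paragraph{Step 2: the plane.} There is a smooth proper embedding
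$c:\R\to\widehat\C\setminus\{p\}$ such that $c(s)=s$ for small $|s|$, and
\begin{equation}\label{eq:c}
s\,\re\ph(c(s))>0\quad\text{for }s\ne0,\qquad
|\re\ph(c(s))|\to\infty\quad\text{as }|s|\to\infty .
\end{equation}
To build its positive half, follow the segment $[0,s_0]$ and then the preimage under $\ph$ of the
half-line $\ph(s_0)+[0,\infty)$. Along this proper path $\re\ph$ is positive, except at the initial point, and tends to
$+\infty$. These properties persist when we approximate the second part by a locally finite
polygonal path, erase loops and round the corners. An initial segment is not affected, since the second
part stays away from $0$. The negative half is built in the same way, and the sign of $\re\ph$
keeps the two halves disjoint.

Let $\Pi\subset\Hy^3$ be the union of the geodesics from $p$ to the points $c(s)$. The isometry of $\Hy^3$ induced by
$\tau(\zeta)=\zeta/(1-\zeta/p)$, where $\tau$ is the identity if $p=\infty$, fixes $0$, preserves $\{y=0\}$, and maps $\Pi$ to
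$\tau(c(\R))\times(0,\infty)$. Hence $\Pi$ is a smooth properly embedded plane, and it coincides with
$\{y=0\}$ in a Euclidean neighbourhood of the boundary point $0$.

We can thus choose $\eps,u_0>0$ such that
$$\eps+u_0\le s_0,\qquad C_2u_0<\tfrac m2\eps,\qquad
\lambda^{-1}\log u_0\in\tfrac\pi2+\pi\Z,$$
and such that $\Pi$ contains $D_\infty=\{|x|\le\eps,\ y=0,\ 0<u\le u_0\}$. All the points of $\Pi$ which are
close enough to $0$ lie in $\inter D_\infty$.

We claim that there is $u_*>0$ such that
\begin{equation}\label{eq:top}
q\in\Pi,\quad x(f(q))=0,\quad u(f(q))\le u_*\qquad\Longrightarrow\qquad q\in\inter D_\infty .
\end{equation}
Indeed, let $q_i\in\Pi$ satisfy $x(f(q_i))=0$ and $u(f(q_i))\to0$, and let $q_i$ lie on the
geodesic from $c(s_i)$ to $p$. By \eqref{eq:M2} we have $\re\ph(c(s_i))\to0$, so $s_i\to0$ by
\eqref{eq:c}. Then \eqref{eq:M2} gives $f(q_i)\to0$, and therefore $q_i\to0$. The claim follows.

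\paragraph{Step 3: the walls.} For a large integer $n$ set $u_n=u_0e^{-2\pi n\lambda}$, and
$$D_n=D_\infty\cap\{u\ge u_n\},\qquad W_n=\{x=0,\ 3C_2u_n\le u\le u_*\}.$$
By \eqref{eq:height}, $D_n$ is a rectangle as in Corollary \ref{c:rect}, with $z_1-z_0=2\pi n$. The set $W_n$ is a wall in the
target, of height
$$\ell_n=\frac1\mu\log\frac{u_*}{3C_2u_n}=2\pi n\,\frac\lambda\mu+O(1).$$
Condition $(A)$ follows from \eqref{eq:top} and \eqref{eq:low}. For $(B)$ we use Remark \ref{r:B}: the
vertical sides are controlled by \eqref{eq:cone} and the inequality $C_2u_0<\frac m2\eps$, the upper side
by \eqref{eq:top}, and the lower side by \eqref{eq:low}.

Corollary \ref{c:rect} gives $\ell_n\le2\pi n+2\pi$. Letting $n\to\infty$ we find $\lambda\le\mu$. This proves $(b)$.

\subsection{The groups $SE^k$ and $PSL^k_h$}

Let $f:SE^k\to SE^j$ or $f:PSL^k_h\to PSL^j_h$. It is enough to prove that $j\le k$. The source
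and the target are the quotients of $X$ by $z\mapsto z+2\pi k$ and by $z\mapsto z+2\pi j$.

In the source, the fibres of the projection to the $(x,y)$-plane are circles of the same length.
In the target, the function $x$ is Lipschitz. Hence $x\circ f$ has uniformly bounded oscillation on the
fibres. Project the path $s\mapsto f^{-1}(s,0,0)$ to the plane. We get a proper path, and on the fibre over
its point with parameter $s$ the function $x\circ f-s$ is bounded independently of $s$. Approximating it and
erasing loops as above, we find a smooth proper embedding $c:\R\to\R^2$ such that
$\pm x\circ f>0$ on the fibre over $c(s)$ whenever $\pm s$ is large. After a change of parameter this holds for
$\pm s\ge1$.

By the Schoenflies theorem there is an orientation preserving diffeomorphism of $\R^2$ which
sends $(s,0)$ to $c(s)$. Let $\Psi$ be a lift of it to a contactomorphism of $X$, let $\widetilde f:X\to X$ be a lift
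of $f$, and set $g=\widetilde f\circ\Psi$. This map is tame and
\begin{equation}\label{eq:sides}
\pm x\circ g>0\qquad\text{on }\{y=0,\ \pm x\ge1\}.
\end{equation}
Moreover $g$ conjugates the translation $z\mapsto z+2\pi k$ to $z\mapsto z\pm2\pi j$. We may assume that the sign
is positive, since we can compose $g$ with the contactomorphism $(x,y,z)\mapsto(x,-y,-z)$. By periodicity,
there is $C>0$ such that
\begin{equation}\label{eq:speed}
\Big|z\circ g-\frac jk\,z\Big|<C\qquad\text{on }\{y=0,\ |x|\le1\}.
\end{equation}
Take $z_0,z_1\in\frac\pi2+\pi\Z$ with $z_1-z_0$ large, and set $\Pi=\{y=0\}$,
$$D=\{|x|\le1,\ y=0,\ z_0\le z\le z_1\},\qquad
W=\Big\{x=0,\ \frac jkz_0+C\le z\le\frac jkz_1-C\Big\}.$$
By \eqref{eq:sides}, \eqref{eq:speed} and Remark \ref{r:B}, the map $g$ satisfies $(A)$ and $(B)$.
Corollary \ref{c:rect} gives
$$\frac jk(z_1-z_0)-2C\le z_1-z_0+2\pi .$$
Letting $z_1-z_0\to\infty$ we find $j\le k$. This proves $(c)$, and Theorem \ref{t:qi}.

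\section{Proof of Theorem \ref{t:class}}

The implication $(i)\Rightarrow(ii)$ is clear, and $(ii)\Rightarrow(iii)$ is Remark \ref{r:c1}.

\medskip\noindent
$(iv)\Rightarrow(i)$. An isomorphism of contact groups is smooth and bi-Lipschitz. The other cases
come from the isometry of \cite{AB}, which we recall. Write $\Hy^2$ as the upper half-plane, with metric
$(ds^2+dt^2)/t^2$, and let $\vartheta$ be the angle of a unit vector with $\partial_s$. Then $\SLt_e$ is
$\Hy^2\times\R$ with the distribution $\ker(d\vartheta+ds/t)$ and the inner product lifted from $\Hy^2$.
The group $\Aff\times\R$ acts on it simply transitively and isometrically by
$$(s,t,\vartheta)\mapsto(as+b,\ at,\ \vartheta+c).$$
This gives a smooth isometry from $\Aff\times\R$ to $\SLt_e$. Taking $\vartheta$ modulo $2\pi k$ gives one
from $\Aff\times S^1$, with a suitable left-invariant structure, to $PSL^k_e$. Finally,
$(s,t,\vartheta)\mapsto(\frac jks,\ t,\ \frac jk\vartheta)$ is a bi-Lipschitz diffeomorphism from $PSL^k_e$ to $PSL^j_e$.

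\medskip\noindent
$(iii)\Rightarrow(iv)$. Let $f:G\to G'$ be tame and quasiconformal. The two compact groups have different
fundamental groups, so we assume that $G$ and $G'$ are noncompact. The map $f$ lifts to a homeomorphism
$\widetilde f:\widetilde G\to\widetilde G'$ of the universal coverings. It is tame by Remark \ref{r:tame}, and it is
quasiconformal because coverings are local isometries.

All contact groups have Hausdorff dimension 4. The degree of growth is 4 for $\Heis$, 3 for $\SEt$,
and infinite for the other noncompact simply connected ones. By Theorem \ref{t:FLNOP}, either
$\widetilde G$ and $\widetilde G'$ are both $\Heis$, or $\widetilde f$ is a quasi-isometry. In the second case we apply Theorem
\ref{t:FL} and parts $(a)$ and $(b)$ of Theorem \ref{t:qi}, replacing $\Aff\times\R$ with $\SLt_e$ where necessary. In all cases
$\widetilde G$ and $\widetilde G'$ are isomorphic, or both belong to $\{\Aff\times\R,\SLt_e\}$. This settles the
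simply connected case.

If $G$ is not simply connected, then neither is $G'$. Both have fundamental group $\Z$, and $f$ is a
quasi-isometry by Theorem \ref{t:FLNOP}. There are three possibilities.
\begin{itemize}
\item[-] The coverings are $\Heis$. Then both groups are $\Heis/\Z$.
\item[-] The coverings belong to $\{\Aff\times\R,\SLt_e\}$. Then both groups belong to
$\{\Aff\times S^1\}\cup\{PSL^k_e\}_{k\ge1}$.
\item[-] The coverings are both $\SEt$ or both $\SLt_h$. Then $G$ and $G'$ are isomorphic by
part $(c)$ of Theorem \ref{t:qi}.
\end{itemize}
The proof of Theorem \ref{t:class} is complete.

\begin{proof}[Proof of Corollary \ref{c:isom}]
Suppose that two simply connected contact groups are related by a tame quasi-isometry. By Theorems
\ref{t:FL} and \ref{t:qi}, they are isomorphic or they are $\Aff\times\R$ and $\SLt_e$. In both cases they are
isometric for suitable inner products. Conversely, an isometry, that is, a diffeomorphism preserving the
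distributions and the inner products, is a tame quasi-isometry.
\end{proof}

\end{document}
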